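\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[all]{xy}
\usepackage{amssymb,mathtools,stmaryrd,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Coalg}{\mathsf{Coalg}}
\newcommand{\Bialg}{\mathsf{Bialg}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\lft}{{\mathsf{left}}}
\newcommand{\rgt}{{\mathsf{right}}}
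\newcommand{\op}{{\mathsf{op}}}
\newcommand{\oF}{\overline F}
\newcommand{\oU}{\overline U}
\newcommand{\oV}{\overline V}

\begin{document}

\title[The two model structures on bialgebras]{When the two model structures on bialgebras agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A model structure can be lifted to the bialgebras of a monad and a comonad in two ways: through the algebras or through the coalgebras. Hess, K\c{e}dziorek, Riehl and Shipley proved that the results are Quillen equivalent, and left open the problem of finding useful conditions for their equality. Such a condition is given here. The base category is graded by an ordinal; one of the monad and the comonad is required to be of Reedy type, and the other one only to respect truncations. No further assumption is made on the distributive law.
The condition covers connected differential graded bialgebras and positively graded comodule algebras. For diagram categories it is optimal: the projective model structure of a given shape commutes with all injective ones if and only if the shape is equivalent to a direct category.
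For unbounded differential graded bialgebras, the two model structures are shown to differ over every non-zero commutative ring. They also differ for comodule algebras over every finite dimensional Hopf algebra which is not cosemisimple.
\end{abstract}

\maketitle

\section*{Introduction}

The usual way to put a model structure on the algebras of a monad $T$ on a model category $\cC$ is to let the forgetful functor create the fibrations and the weak equivalences. The result, if it exists, is said to be {\em right-induced}. Dually, on the coalgebras of a comonad $K$ one lets the forgetful functor create the cofibrations and the weak equivalences, and speaks of a {\em left-induced} model structure. Familiar instances are the projective and the injective model structure on a category of diagrams.

If $T$ and $K$ are related by a distributive law $TK\to KT$, then there is also a category of {\em bialgebras}. It sits in a commutative square of forgetful functors
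\begin{equation}\label{eq:square}\tag{B}
\vcenter{\xymatrix{
\Bialg \ar[r]^-{\oU} \ar[d]_-{\oV} & \Coalg \ar[d]^-{V}\\
\Alg \ar[r]_-{U} & \cC}}
\end{equation}
whose rows are monadic and whose columns are comonadic. A model structure can be carried from $\cC$ to $\Bialg$ along either side of this square. Hess, K\c{e}dziorek, Riehl and Shipley showed in \cite[Theorem 2.3.2]{HKRS} that, in the accessible setting, both routes lead to a model structure as soon as their first steps do. These model structures have the same weak equivalences. In one of them the cofibrations are the cofibrations of the underlying algebras. In the other one the fibrations are the fibrations of the underlying coalgebras. In each case the remaining class is known only through a lifting property.

Both descriptions are available at once precisely when the two model structures are equal. Then a lifting problem of bialgebras can be solved knowing only the algebra structure on its left and the coalgebra structure on its right. The problem of finding useful sufficient conditions for this is left open in \cite[Remark 2.3.3]{HKRS}. The aim of this paper is to give such a condition, to show in what sense it is optimal, and to decide the question for differential graded bialgebras, one of the main applications in \cite{HKRS}.

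The closest earlier results belong to Reedy theory. For diagrams on a direct category, the projective cofibrations are detected by latching maps \cite[Section 5.1]{Hovey}. Diagrams on a (generalized) Reedy category are treated as bialgebras in the last section of \cite{HKRS}. Shulman \cite{Shulman} isolated the inductive step of the Reedy construction, in which a new component is inserted between a latching object and a matching object, and carried it out for abstract functors. We borrow the method of skeletal filtrations from this theory; see in particular \cite{RiehlVerity}. Our point is that it suffices to have it on {\em one} side of \eqref{eq:square}, where it works for monads that need not preserve colimits.

Suppose that $\cC$ is a product of categories indexed by an ordinal. We call $T$ {\em direct} if, in each degree, it only adds a summand built from the lower degrees (see Section \ref{sec:direct}). We call $K$ {\em triangular} if, in each degree, it does not depend on the higher degrees. Within a single degree, such a comonad may be arbitrary. Under these assumptions, or under their duals, the two model structures are equal (see Theorem \ref{thm:main}).

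Directness cannot be weakened for the monads which describe diagram categories. If the projective model structure of shape $I$ commutes with the injective one of shape $I^\op$, just for simplicial sets, then $I$ is equivalent to a direct category (see Theorem \ref{thm:diagrams}). We do not claim that our condition is necessary for each individual pair $(T,K)$; Example \ref{ex:groups} shows that it is not.

For differential graded bialgebras the answer depends on the range of degrees. In the connected case the two liftings agree (see Theorem \ref{thm:connected}). For unbounded complexes, the setting of \cite{HKRS}, they differ over every non-zero commutative ring (see Theorem \ref{thm:unbounded}). They are separated by an extension of bialgebras which adjoins a single free generator. Comodule algebras are discussed in Section \ref{sec:comodule}.


\section{The two liftings}
\label{sec:liftings}

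In this section we fix the notation and restate the problem in terms of lifting properties alone.

We write $f\boxslash p$ if every commutative square from the morphism $f$ to the morphism $p$ has a diagonal filler. The classes ${}^\boxslash\cS$ and $\cS^\boxslash$ are defined accordingly. By a {\em left class} we mean a class of the form ${}^\boxslash\cS$. It contains the isomorphisms and it is closed under pushouts, transfinite composites and retracts. The inverse image of a left class under a left adjoint functor is a left class. The smallest left class containing $\cS$ is $\cof(\cS):={}^\boxslash(\cS^\boxslash)$.

Let $(T,\mu,\eta)$ be a monad and $K$ be a comonad on a category $\cC$. Distributive laws $TK\to KT$ correspond bijectively to liftings of $T$ to the category $\Coalg$ of $K$-coalgebras, and also to liftings of $K$ to the category $\Alg$ of $T$-algebras; see \cite{Beck,PowerWatanabe}. The algebras of the lifted monad and the coalgebras of the lifted comonad form the same category $\Bialg$. In particular, the functor $\oV$ of \eqref{eq:square} is a left adjoint and it creates colimits. The left adjoints $F$ of $U$ and $\oF$ of $\oU$ satisfy $\oV\,\oF=FV$, compatibly with the units and the counits.

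A left class $\cL$ in $\cC$, with $\cR:=\cL^\boxslash$, determines left classes
$$
\cL^T:=\cof(F\cL)={}^\boxslash(U^{-1}\cR)\quad\text{in }\Alg,
\qquad\qquad
\cL_K:=V^{-1}\cL\quad\text{in }\Coalg.
$$
These, in turn, determine two left classes in $\Bialg$,
$$
\cL_\rgt:=\cof(\oF\cL_K),
\qquad\qquad
\cL_\lft:=\oV^{-1}(\cL^T).
$$
Since $\oV\,\oF=FV$, the left class $\cL_\lft$ contains $\oF\cL_K$. Therefore, as observed in \cite{HKRS},
\begin{equation}\label{eq:inclusion}
\cL_\rgt\subseteq\cL_\lft.
\end{equation}

\begin{definition}\label{def:agree}
We say that {\em the liftings of $\cL$ agree} if $\cL_\rgt=\cL_\lft$.
\end{definition}

Equivalently, $f\boxslash p$ holds in $\Bialg$ whenever $\oV f\in{}^\boxslash(U^{-1}\cR)$ and $\oU p\in(V^{-1}\cL)^\boxslash$. In this form the condition is seen to be self-dual: passing to the opposite category interchanges $T$ with $K$, and $\cL$ with $\cR$.

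\begin{remark}\label{rem:model}
Assume that the categories in \eqref{eq:square} are locally presentable, that $\cC$ carries an accessible model structure with cofibrations $\cL$, and that the right-induced model structure on $\Alg$ and the left-induced one on $\Coalg$ exist. By \cite[Theorem 2.3.2]{HKRS} (see also \cite{GKR}), $\Bialg$ then has a model structure right-induced along $\oU$ and one left-induced along $\oV$. Their cofibrations are $\cL_\rgt$ and $\cL_\lft$, respectively, and in both the weak equivalences are created in $\cC$. So they are equal if and only if the liftings of $\cL$ agree.
\end{remark}

The following test will be used to show that certain morphisms do not belong to $\cL_\rgt$.

\begin{lemma}\label{lem:test}
Assume that $\Bialg$ is locally presentable. Let $H$ be an object of it, let $\Phi$ be a colimit preserving functor from the slice category $\Bialg/H$ to a locally small category, and let $q$ be a morphism in the latter. If $\Phi g\boxslash q$ for all morphisms $g$ over $H$ which belong to $\oF\cL_K$, then $\Phi f\boxslash q$ for all morphisms $f$ over $H$ which belong to $\cL_\rgt$.
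\end{lemma}

\begin{proof}
By the adjoint functor theorem, $\Phi$ has a right adjoint $\Psi$. Any commutative square in $\Bialg$ whose right side is $\Psi q$ can be regarded as a square over $H$. So the hypothesis implies that $\Psi q\in(\oF\cL_K)^\boxslash$. Hence $f\boxslash\Psi q$ in $\Bialg$. A diagonal filler of a square over $H$ is automatically a morphism over $H$. Thus $f\boxslash\Psi q$ also in the slice category; that is, $\Phi f\boxslash q$.
\end{proof}


\section{Direct monads}
\label{sec:direct}

Throughout this section and the next one, $\lambda$ is an ordinal and
$$
\cC=\prod_{\alpha<\lambda}\cC_\alpha
$$
is a product of complete and cocomplete categories. We refer to $\alpha$ as the {\em degree}. The aim of this section is to compute the low degree components of certain colimits of algebras.

Let $\alpha\leq\lambda$. A morphism $f$ is called an {\em $\alpha$-isomorphism} if $f_\beta$ is invertible for all $\beta<\alpha$. An object $X$ is called {\em $\alpha$-truncated} if $X_\beta$ is terminal for all $\beta\geq\alpha$. The same terms are applied to algebras, coalgebras and bialgebras through their underlying objects. There are natural $\alpha$-isomorphisms
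$$
\sigma_\alpha X\longrightarrow X\longrightarrow\tau_\alpha X,
$$
where $\sigma_\alpha$ replaces the components of degree at least $\alpha$ by initial objects, and $\tau_\alpha$ replaces them by terminal objects.

\begin{definition}\label{def:direct}
An endofunctor of $\cC$ is {\em triangular} if it preserves $\alpha$-isomorphisms for all $\alpha$.
A monad $T$ on $\cC$ is {\em direct} if, for all $\alpha<\lambda$ and all $\alpha$-isomorphisms $f:X\to Y$, the square
\begin{equation}\label{eq:direct}
\vcenter{\xymatrix{
X_\alpha\ar[r]^-{\eta}\ar[d]_-{f_\alpha} & (TX)_\alpha\ar[d]^-{(Tf)_\alpha}\\
Y_\alpha\ar[r]_-{\eta} & (TY)_\alpha}}
\end{equation}
is a pushout. Dually, a comonad is {\em inverse} if the corresponding naturality squares of its counit are pullbacks.
\end{definition}

By pasting pushouts, $T$ is direct if and only if the canonical morphism
$$
X_\alpha\sqcup(T\sigma_\alpha X)_\alpha\longrightarrow(TX)_\alpha
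$$
is invertible for all $X$ and $\alpha$. Since pushouts of isomorphisms are isomorphisms, a direct monad is triangular.

\begin{example}\label{ex:direct}
(1) A small category $I$ is {\em direct} if its objects can be given ordinal degrees which are strictly raised by every non-identity morphism. For a complete and cocomplete category $\cM$, group the factors of $\cM^{\mathrm{ob}\,I}$ according to the degree. Then the free diagram monad $(TX)(i)=\coprod_{i'\to i}X(i')$ is direct.

(2) Let $\cM$ be a complete and cocomplete closed symmetric monoidal category, and let $\cC=\prod_{n\geq1}\cM$ be the category of its positively graded objects. The monad $TX=\coprod_{r\geq1}X^{\otimes r}$ is direct, because for $r\geq2$ the object $(X^{\otimes r})_n$ involves only $X_1,\dots,X_{n-1}$. The same holds for the monad of any operad in $\cM$ whose nullary part is initial and whose unary part is the monoidal unit.
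\end{example}

For the rest of the section, $T$ is a direct monad such that $\Alg$ is cocomplete. By Linton's theorem \cite{Linton}, the latter holds as soon as $\Alg$ has reflexive coequalizers. It holds for all accessible monads on locally presentable categories \cite{AdamekRosicky}.

\begin{lemma}\label{lem:truncation}
The functor $\tau_\alpha$ lifts to a reflection of $\Alg$ onto its full subcategory of $\alpha$-truncated algebras. Consequently, $\alpha$-isomorphisms are closed under pushouts and transfinite composites in $\Alg$.
\end{lemma}

\begin{proof}
Precomposition with an $\alpha$-isomorphism is bijective on morphisms into an $\alpha$-truncated object. For an algebra $(A,a)$, apply this to $t:A\to\tau_\alpha A$, to $Tt$ and to $TTt$. We find that $ta$ factorizes uniquely through $Tt$, that the resulting morphism is an algebra structure on $\tau_\alpha A$, and that every algebra morphism from $A$ to an $\alpha$-truncated algebra factorizes uniquely through $t$ in $\Alg$. The last claim follows since the reflection preserves colimits and inverts precisely the $\alpha$-isomorphisms.
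\end{proof}

The construction of this reflection used only that $T$ is triangular. So, dually, $\sigma_\alpha$ lifts to a coreflection on the coalgebras of any triangular comonad.

Directness allows us to change the top component of a truncated algebra at will.

\begin{lemma}\label{lem:extension}
Let $(A,a)$ be an algebra, let $Y$ be an $(\alpha+1)$-truncated object, and let $j:A\to Y$ be an $\alpha$-isomorphism in $\cC$.
\begin{enumerate}[(1)]
\item There is a unique algebra structure on $Y$ for which $j$ is an algebra morphism.
\item A morphism $h$ in $\cC$, from $Y$ to an $(\alpha+1)$-truncated algebra, is an algebra morphism whenever $hj$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
For an $\alpha$-isomorphism $f:X\to X'$, the naturality square of $\eta$ is a pushout in every degree $\beta\leq\alpha$. So a morphism from $TX'$ to an $(\alpha+1)$-truncated object is uniquely specified by its composites with $Tf$ and $\eta_{X'}$, and these are arbitrary subject to agreeing on $X$.

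(1) Taking $f=j$, we obtain a unique $y:TY\to Y$ such that $y\circ Tj=ja$ and $y\circ\eta=1$. The morphisms $y\circ\mu$ and $y\circ Ty$ have equal composites with $TTj$ by the associativity of $a$. Their composites with $\eta_{TY}$ are both $y$. Taking $f=Tj$, we conclude that they are equal.

(2) Let $d$ be the algebra structure on the codomain of $h$. The morphisms $hy$ and $d\circ Th$ have equal composites with $Tj$ by assumption. Their composites with $\eta_Y$ are both $h$.
\end{proof}

\begin{lemma}\label{lem:pushout}
Let $c:X\to Y$ be an $\alpha$-isomorphism in $\cC$, let $A$ be an algebra, and let $X\to UA$ be any morphism. Form the pushouts
$$
\xymatrix{
X\ar[r]\ar[d]_-c & UA\ar[d]\\
Y\ar[r] & P}
\qquad\qquad
\xymatrix{
FX\ar[r]\ar[d]_-{Fc} & A\ar[d]\\
FY\ar[r] & A'}
$$
in $\cC$ and in $\Alg$, respectively. Then the comparison morphism $P\to UA'$ is an $(\alpha+1)$-isomorphism. In particular, $A\to A'$ is an $\alpha$-isomorphism.
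\end{lemma}

\begin{proof}
The morphism $UA\to\tau_{\alpha+1}P$ is an $\alpha$-isomorphism. By Lemma \ref{lem:extension}, it makes $\tau_{\alpha+1}P$ an algebra, and the truncated comparison morphism $h:\tau_{\alpha+1}P\to\tau_{\alpha+1}A'$ is an algebra morphism.

Let $D$ be an $(\alpha+1)$-truncated algebra. By Lemma \ref{lem:extension}~(2), an algebra morphism $\tau_{\alpha+1}P\to D$ amounts to an algebra morphism $A\to D$ and a morphism $Y\to UD$ which agree on $X$. By Lemma \ref{lem:truncation}, the same data describe the algebra morphisms $\tau_{\alpha+1}A'\to D$. So precomposition with $h$ is bijective for all such $D$, and therefore $h$ is invertible.
\end{proof}


\section{The skeletal filtration of a bialgebra morphism}
\label{sec:skeleta}

Let $T$ be a direct monad with $\Alg$ cocomplete, let $K$ be a triangular comonad, and fix a distributive law $TK\to KT$. We decompose an arbitrary morphism $f:A\to B$ of bialgebras into pushouts of free morphisms, in a way that depends only on the underlying algebra morphism.

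We construct, for $\alpha\leq\lambda$, a continuous chain of bialgebras $A^\alpha$ together with compatible $\alpha$-isomorphisms $f^\alpha:A^\alpha\to B$. Put $A^0=A$ and $f^0=f$. Suppose that $f^\alpha$ is given for some $\alpha<\lambda$. Since $K$ is triangular, there is a morphism of {\em coalgebras}
$$
c^\alpha:=\sigma_{\alpha+1}f^\alpha:\sigma_{\alpha+1}A^\alpha\longrightarrow\sigma_{\alpha+1}B .
$$
It is invertible in every degree other than $\alpha$. Define $A^{\alpha+1}$ as the pushout
\begin{equation}\label{eq:cell}
\vcenter{\xymatrix{
\oF\sigma_{\alpha+1}A^\alpha\ar[r]\ar[d]_-{\oF c^\alpha} & A^\alpha\ar[d]\\
\oF\sigma_{\alpha+1}B\ar[r] & A^{\alpha+1}}}
\end{equation}
in $\Bialg$, and let $f^{\alpha+1}$ be induced by $f^\alpha$ and $\sigma_{\alpha+1}B\to B$. The functor $\oV$ takes \eqref{eq:cell} to a pushout as in Lemma \ref{lem:pushout}. In degrees $\beta\leq\alpha$, the corresponding pushout $P$ in $\cC$ is $B_\beta$. Hence $f^{\alpha+1}$ is an $(\alpha+1)$-isomorphism, and $A^\alpha\to A^{\alpha+1}$ is an $\alpha$-isomorphism.

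At a limit ordinal $\gamma$ take the colimit. By Lemma \ref{lem:truncation}, $A^\alpha\to A^\gamma$ is an $\alpha$-isomorphism for all $\alpha<\gamma$. So $f^\gamma$ is a $\gamma$-isomorphism. This completes the construction. In particular $f^\lambda$ is invertible, so that $f$ is the transfinite composite of the right columns of \eqref{eq:cell}.

We call
$$
\ell_\alpha(f):=(f^\alpha)_\alpha:A^\alpha_\alpha\longrightarrow B_\alpha
$$
the {\em latching morphism} of $f$ in degree $\alpha$. Taking the identity comonad for $K$, the construction applies to morphisms of algebras. Since $\oV$ preserves colimits and $\oV\,\oF=FV$, it takes the filtration of $f$ to the filtration of $\oV f$. Thus, up to isomorphism,
\begin{equation}\label{eq:latching}
\ell_\alpha(f)=\ell_\alpha(\oV f).
\end{equation}

Now let $\cL_\alpha$ be a left class in $\cC_\alpha$ for each $\alpha$, and let $\cL$ be their product. Then $\cR=\cL^\boxslash$ is the product of the classes $\cR_\alpha=\cL_\alpha^\boxslash$.

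\begin{proposition}\label{prop:latching}
If an algebra morphism $f:A\to B$ belongs to $\cL^T$, then $\ell_\alpha(f)\in\cL_\alpha$ for all $\alpha<\lambda$.
\end{proposition}

\begin{proof}
Consider a commutative square in $\cC_\alpha$ as on the left below, with $p\in\cR_\alpha$.
$$
\xymatrix{
A^\alpha_\alpha\ar[r]^-u\ar[d]_-{\ell_\alpha(f)} & Z\ar[d]^-p\\
B_\alpha\ar[r]_-v & Z'}
\qquad\qquad
\xymatrix{
A^\alpha\ar[r]^-j\ar[d]_-{f^\alpha} & D\ar[d]^-q\\
B\ar[r]_-{j'} & D'}
$$
We extend it to the square in $\cC$ on the right. In degrees below $\alpha$, let $j$ and $j'$ be identities and let $q$ be $f^\alpha$. In degree $\alpha$ take the given square. In degrees above $\alpha$, let $D$ and $D'$ be terminal. By Lemma \ref{lem:extension}~(1), $D$ and $D'$ are algebras for which $j$ and $j'$ are algebra morphisms. By Lemma \ref{lem:extension}~(2), $q$ is an algebra morphism too. All its components but $p$ are invertible, so $Uq\in\cR$.

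Write $i:A\to A^\alpha$ for the canonical morphism. Since $f\boxslash q$, there is an algebra morphism $s:B\to D$ such that $sf=ji$ and $qs=j'$. The algebra morphisms $sf^\alpha$ and $j$ have equal composites with $i$. They are also equal in degrees below $\alpha$, because $qsf^\alpha=qj$ and $q$ is an $\alpha$-isomorphism. By the construction of $A^\alpha$, an algebra morphism out of it is determined by its composites with $i$ and with the morphisms $\sigma_{\beta+1}B\to A^\alpha$ in $\cC$, for $\beta<\alpha$. The domains of the latter are initial in all degrees at least $\alpha$. Hence $sf^\alpha=j$, and $s_\alpha$ is a diagonal filler of the square on the left.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cC=\prod_{\alpha<\lambda}\cC_\alpha$ be a product of complete and cocomplete categories, and let $\cL$ be a product of left classes $\cL_\alpha$. Consider a monad $T$ and a comonad $K$ on $\cC$, and any distributive law $TK\to KT$.

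(1) Assume that $T$ is direct, $K$ is triangular and $\Alg$ is cocomplete. Then the liftings of $\cL$ agree. Both consist of the morphisms $f$ such that $\ell_\alpha(f)\in\cL_\alpha$ for all $\alpha$.

(2) Assume that $T$ is triangular, $K$ is inverse and $\Coalg$ is complete. Then the liftings of $\cL$ agree.
\end{theorem}

\begin{proof}
(1) If $f\in\cL_\lft$, then $\ell_\alpha(f)\in\cL_\alpha$ for all $\alpha$, by \eqref{eq:latching} and Proposition \ref{prop:latching}. If $\ell_\alpha(f)\in\cL_\alpha$ for all $\alpha$, then every $c^\alpha$ belongs to $\cL_K$. So $f$ is a transfinite composite of pushouts of morphisms in $\oF\cL_K$, whence $f\in\cL_\rgt$. The remaining inclusion is \eqref{eq:inclusion}.

Part (2) follows from part (1) by the self-duality of Definition \ref{def:agree}.
\end{proof}

\begin{corollary}\label{cor:model}
In the situation of Remark \ref{rem:model}, suppose that $\cC$ is a product of model categories indexed by an ordinal. If $T$ is direct and $K$ is triangular, or $T$ is triangular and $K$ is inverse, then the two model structures on $\Bialg$ are equal.
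\end{corollary}

For diagrams on a Reedy category, the monad is direct and the comonad is inverse. The next example uses the extra freedom in Theorem \ref{thm:main}.

\begin{example}\label{ex:graded}
In the setting of Example \ref{ex:direct}~(2), let $H$ be any bimonoid in $\cM$. The comonad $(KX)_n=X_n\otimes H$ is triangular, although not inverse in general. Its bialgebras with $TX=\coprod_{r\geq1}X^{\otimes r}$ are the positively graded (non-unital) $H$-comodule algebras. So for these, the liftings of any degreewise left class agree.
\end{example}


\section{Diagram categories}
\label{sec:diagrams}

In this section we prove a converse to Theorem \ref{thm:main} for free diagram monads and cofree diagram comonads.

Let $I$ and $J$ be small categories and let $\cM$ be an accessible model category. On $\cC=\cM^{\mathrm{ob}\,I\times\mathrm{ob}\,J}$ consider
$$
(TX)(i,j)=\coprod_{i'\to i}X(i',j),
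\qquad\qquad
(KX)(i,j)=\prod_{j\to j'}X(i,j').
$$
For the evident distributive law, $\Bialg=\cM^{I\times J}$. Projective and injective model structures over accessible model categories exist and are accessible \cite{HKRS,GKR}. The two model structures of Remark \ref{rem:model} are
$$
(\cM^J_{\mathsf{inj}})^I_{\mathsf{proj}}
\qquad\text{and}\qquad
(\cM^I_{\mathsf{proj}})^J_{\mathsf{inj}},
$$
with cofibrations $\cL_\rgt$ and $\cL_\lft$, respectively. If they are equal, we say that the pair $(I,J)$ {\em commutes in $\cM$}. This property is invariant under equivalences of $I$ and of $J$.

That the hom functor of a Reedy category is a cell complex is a basic observation of \cite{RiehlVerity}. The proof below goes in the opposite direction: it recovers a degree function from a cell complex of which the hom functor is a retract.

\begin{theorem}\label{thm:diagrams}
For a small category $I$, the following assertions are equivalent.
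\begin{enumerate}[(a)]
\item $I$ is equivalent to a direct category.
\item For all small $J$, the pair $(I,J)$ commutes in every accessible model category.
\item For all small $J$, the pair $(J,I^\op)$ commutes in every accessible model category.
\item The pair $(I,I^\op)$ commutes in simplicial sets.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $I$ is direct, and grade $\cC$ by the degree of the $I$-variable. For the pair $(I,J)$, the monad is direct by Example \ref{ex:direct}~(1). The comonad does not change the $I$-variable, so it is triangular. Dually, for $(J,I^\op)$ the comonad is inverse and the monad is triangular. So (a) implies (b) and (c) by Corollary \ref{cor:model}. Each of (b) and (c) contains (d) as a particular case.

Assume (d). We write the diagrams in question as functors $Z$ on $I^\op\times I$. For $z\in Z(j,i)$, $u:i\to i'$ and $g:j'\to j$, the actions are denoted by $u\cdot z$ and $z\cdot g$. Regard the hom functor $I(-,-)$ as a diagram of discrete simplicial sets. Each $I(j,-)$ is projectively cofibrant, so $\varnothing\to I(-,-)$ belongs to $\cL_\lft$, and hence to $\cL_\rgt$.

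Here $\cL_K$ consists of the families $(C_i\to D_i)_{i\in\mathrm{ob}\,I}$ of monomorphisms of simplicial presheaves on $I$. This left class is generated by a set. By the small object argument, $I(-,-)$ is a retract of a diagram built from $\varnothing$ by a transfinite composite of pushouts of morphisms in $\oF\cL_K$. Passing to vertices, we obtain a set valued functor $Z$ and natural maps
$$
\xymatrix{I(-,-)\ar[r]^-s & Z\ar[r]^-r & I(-,-)}
\qquad\text{with}\quad rs=1.
$$
The functor $Z$ is the union of a continuous chain $(Z^\gamma)$ with $Z^0=\varnothing$. At each step there are presheaves of sets $C^\gamma_{i'}\subseteq D^\gamma_{i'}$ such that
$$
Z^{\gamma+1}(j,i)=Z^\gamma(j,i)\sqcup\coprod_{i'}I(i',i)\times\bigl(D^\gamma_{i'}(j)\setminus C^\gamma_{i'}(j)\bigr).
$$
Call the elements of $D^\gamma_{i'}(j)\setminus C^\gamma_{i'}(j)$ the {\em generators of rank $\gamma$}. Every element of $Z$ can be written uniquely as $u\cdot z$ with a generator $z$, and we give it the rank of $z$. For a generator $z$, the element $z\cdot g$ is either a generator of the same rank, or it has smaller rank.

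For each object $j$, write $s(1_j)=u_j\cdot z_j$ with a generator $z_j$, and put $v_j=r(z_j)$. Then $u_jv_j=1_j$. Define $\deg j$ to be the rank of $z_j$. For any $g:j'\to j$, naturality of $s$ in its two variables gives
$$
(gu_{j'})\cdot z_{j'}=s(g)=u_j\cdot(z_j\cdot g).
$$
Hence $\deg j'\leq\deg j$. If equality holds then $z_j\cdot g$ is a generator, so that $z_j\cdot g=z_{j'}$ and $gu_{j'}=u_j$. Applying $r$ to the first of these equalities gives $v_jg=v_{j'}$. Therefore
$$
g=u_jv_{j'},\qquad (u_{j'}v_j)g=1_{j'},\qquad g(u_{j'}v_j)=1_j .
$$
Thus a morphism between objects of equal degree is invertible, and it is the only morphism with its domain and codomain. So in a skeleton of $I$ every non-identity morphism strictly raises the degree. This proves (a).
\end{proof}

For a single pair in a single model category, the liftings may agree for other reasons. The next example rests on the graph subgroups familiar from equivariant homotopy theory.

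\begin{example}\label{ex:groups}
Let $G$ and $G'$ be groups, and consider the pair $(G,G')$ in simplicial sets. The class $\cL_\lft$ consists of the monomorphisms such that $G$ acts freely on the simplices outside the image. The class $\cL_\rgt$ consists of the monomorphisms such that the stabilizers of these simplices lie in $1\times G'$. Indeed, this condition holds in $\oF\cL_K$ and it is preserved by pushouts, transfinite composites and retracts; conversely, such a monomorphism is built by attaching orbits of simplices indexed by $G\times G'/L$, for subgroups $L$ of $G'$.

The subgroups of $G\times G'$ which meet $G\times1$ trivially are the graphs of the homomorphisms from subgroups of $G'$ to $G$. So $(G,G')$ commutes in simplicial sets if and only if all such homomorphisms are trivial. This is the case, for instance, for finite groups of coprime orders.
\end{example}


\section{Differential graded bialgebras}
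\label{sec:dg}

Let $R$ be a commutative ring. Complexes of $R$-modules have differentials of degree $-1$, and the Koszul sign rule is used. In this section and the next one, $\cL$ is the class of degreewise split monomorphisms of complexes. On the category $\Ch$ of unbounded complexes, these are the cofibrations of the Hurewicz model structure used in \cite{HKRS}.

Let $T$ be the reduced tensor algebra monad and let $K$ be the reduced tensor coalgebra comonad; both send $X$ to $\bigoplus_{r\geq1}X^{\otimes r}$. Adding a summand $R$, we identify $T$-algebras with augmented differential graded (dg) algebras, and $K$-coalgebras with conilpotent dg coalgebras. The comultiplication of a conilpotent coalgebra $R\oplus\overline C$ extends multiplicatively to the tensor algebra of $\overline C$. This lifts $T$ to $\Coalg$, and $\Bialg$ is the category of conilpotent dg bialgebras. It is locally presentable, since $T$ and $K$ are accessible. On the category $\Ch_{>0}$ of complexes concentrated in positive degrees, the same construction yields the {\em connected} dg bialgebras.

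\begin{theorem}\label{thm:connected}
For connected dg bialgebras over any commutative ring, the liftings of $\cL$ agree.
\end{theorem}

\begin{proof}
The category $\Ch_{>0}$ is not the product of its degrees. So we regard the differential as part of the coalgebra structure. Let $\cC$ be the product category of positively graded $R$-modules, and let $\cS$ be its left class of degreewise split monomorphisms. The reduced tensor algebra monad $T_0$ on $\cC$ is direct by Example \ref{ex:direct}~(2).

The forgetful functor $\Ch_{>0}\to\cC$ is comonadic, with comonad $(DX)_n=X_n\oplus X_{n-1}$, where $X_0=0$. The monad $T$ is a lifting of $T_0$ along it, and $\cL=\cS_D$. So the inclusion \eqref{eq:inclusion} for the pair $(T_0,D)$ says that the graded algebra morphism underlying a member of $\cL^T$ belongs to $\cS^{T_0}$.

The forgetful functor from connected dg coalgebras to $\cC$ has the right adjoint $X\mapsto KDX$. It creates the equalizers of the pairs whose images have split equalizers, as these are preserved by tensor powers. So it is comonadic by Beck's theorem. Its comonad $K_0$ is triangular, since $(KDX)_n$ involves only $X_1,\dots,X_n$. The monad $T_0$ lifts to the $K_0$-coalgebras, and the bialgebras of the pair $(T_0,K_0)$ are again the connected dg bialgebras. For this pair, $\cS_{K_0}=\cL_K$ and therefore $\cS_\rgt=\cL_\rgt$. By the previous paragraph and Theorem \ref{thm:main}~(1),
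$$
\cL_\lft\subseteq\cS_\lft=\cS_\rgt=\cL_\rgt .
$$
The opposite inclusion is \eqref{eq:inclusion}.
\end{proof}

We turn to unbounded complexes. Let $A=\Lambda[x,y]$ be the exterior bialgebra on primitive generators $x$ of degree $1$ and $y$ of degree $-1$. Let $B=A\langle a\rangle$ be the algebra obtained from it by freely adjoining a generator $a$ of degree $0$. All differentials are zero. Put $b=ya-ay$, and extend the counit and the comultiplication of $A$ to algebra morphisms on $B$ by
\begin{equation}\label{eq:coproduct}
\varepsilon(a)=0,
\qquad\qquad
\Delta(a)=a\otimes1+1\otimes a+x\otimes b .
\end{equation}
Since $y^2=0$, we have $yb+by=0$. Hence
$$
\Delta(y)(x\otimes b)-(x\otimes b)\Delta(y)=(yx+xy)\otimes b-x\otimes(yb+by)=0,
$$
which shows that $b$ is primitive. It follows that $1$, $x$, $y$, $b$ and $a$ span a conilpotent coalgebra. This coalgebra generates $B$ as an algebra, so $B$ is a conilpotent bialgebra. The inclusion
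\begin{equation}\label{eq:f}
f:A\longrightarrow B
\end{equation}
is a morphism of bialgebras. As a morphism of algebras it is a pushout of $F(0\to Ra)$. Thus $f\in\cL_\lft$.

In \eqref{eq:coproduct} the generator $a$ occurs in its own reduced coproduct. To see that this cannot be removed, even by passing to retracts, we turn the comultiplication into a differential. Let $H=\Lambda[x]$. For a morphism of coalgebras $\pi:C\to H$, let $\varphi:C\to R$ take the coefficient of $x$ in the image under $\pi$. It has degree $-1$. Put
$$
\xi=(\varphi\otimes1)\Delta,\qquad \xi'=(1\otimes\varphi)\Delta,\qquad \delta=\xi-\xi' .
$$
Since $\pi$ is comultiplicative, $(\varphi\otimes\varphi)\Delta=0$. By coassociativity, $\xi$ and $\xi'$ square to zero and anticommute. So $\delta^2=0$. Also $\varepsilon\delta=0$, and $\delta$ is natural for morphisms of coalgebras over $H$. If $\pi$ is a morphism of bialgebras, then $\varphi(st)=\varphi(s)\varepsilon(t)+\varepsilon(s)\varphi(t)$, so that $\xi$, $\xi'$ and $\delta$ are derivations. Discarding the original differential, and using $\delta$ in its place, we obtain a functor
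$$
\Phi:\Bialg/H\longrightarrow\{\text{unital dg algebras}\}.
$$
It preserves colimits, since on both sides they are computed in graded algebras. If $C=R\oplus\overline C$ and $\oF C$ is a bialgebra over $H$, then $\Phi\oF C$ is the free dg algebra on the complex $(\overline C,\delta)$. Therefore $\Phi$ takes the members of $\oF\cL_K$ over $H$ to free morphisms on degreewise split monomorphisms of complexes.

Regard \eqref{eq:f} as a morphism over $H$, via $x\mapsto x$, $y\mapsto0$, $a\mapsto0$. Then in $\Phi B$,
\begin{equation}\label{eq:delta}
\delta x=0,\qquad\delta y=0,\qquad\delta a=ya-ay .
\end{equation}

We test $\Phi f$ using a standard example of a dg module which is free as a graded module without being cofibrant. Let $\Lambda[y]$ have zero differential. Let $Y$ be the left dg $\Lambda[y]$-module with $R$-basis $m$, $ym$, where $m$ has degree $0$ and $\delta m=ym$. Let $E$ be the one with $R$-basis $e$, $\delta e$, $ye$, $y\delta e$, where $e$ has degree $0$. The morphism $E\to Y$, $e\mapsto m$, is a degreewise split epimorphism. Its kernel has the basis $\delta e-ye$ and $y\delta e=\delta(\delta e-ye)$, so it is contractible. Let $y$ act as zero from the right on $E$ and $Y$, and form the square zero extensions
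\begin{equation}\label{eq:q}
q:\Lambda[y]\ltimes E\longrightarrow\Lambda[y]\ltimes Y .
\end{equation}
As a chain map, $q$ is a degreewise split epimorphism with contractible kernel, so it belongs to $\cL^\boxslash$.

\begin{theorem}\label{thm:unbounded}
For unbounded conilpotent dg bialgebras over any non-zero commutative ring, the liftings of $\cL$ do not agree. The morphism \eqref{eq:f} belongs to $\cL_\lft$ but not to $\cL_\rgt$.
\end{theorem}

\begin{proof}
We have seen that $f\in\cL_\lft$, and that $\Phi$ and $q$ satisfy the hypotheses of Lemma \ref{lem:test}. By \eqref{eq:delta}, there is a commutative square of dg algebras
$$
\xymatrix{
\Phi A\ar[r]\ar[d]_-{\Phi f} & \Lambda[y]\ltimes E\ar[d]^-q\\
\Phi B\ar[r] & \Lambda[y]\ltimes Y}
$$
in which both rows send $x$ to $0$ and $y$ to $y$, and the bottom row sends $a$ to $m$. In degree $0$ the map $q$ is bijective, so a diagonal filler must send $a$ to $e$. By \eqref{eq:delta} this forces $\delta e=ye$, which is false since $R\neq0$. So $f\notin\cL_\rgt$ by Lemma \ref{lem:test}.
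\end{proof}

\begin{remark}
Theorem \ref{thm:unbounded} holds also for the category of all dg bialgebras, with $T$ the unital tensor algebra monad and $K$ the cofree counital coalgebra comonad. The only change in the proof is that $\Phi\oF C$ is now the free dg algebra on $(C,\delta)$.
\end{remark}


\section{Comodule algebras}
\label{sec:comodule}

In this final section $H$ is a dg bialgebra, $T$ is the unital tensor algebra monad on $\Ch$, and $K=(-)\otimes H$. The bialgebras are the dg $H$-comodule algebras, also considered in \cite{HKRS}. By Example \ref{ex:graded}, the liftings agree for every $H$ in the presence of an additional positive grading. We show that this grading cannot be omitted. Lemma \ref{lem:test} will be applied to the slice over the terminal object; that is, to $\Bialg$ itself.

\begin{theorem}\label{thm:comodule}
For dg $H$-comodule algebras, the liftings of $\cL$ do not agree in either of the following cases.

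(1) $R$ is a non-zero commutative ring and $H=\Lambda[x]$, with $x$ primitive of degree $1$.

(2) $R$ is a field and $H$ is a finite dimensional Hopf algebra, concentrated in degree $0$, which is not cosemisimple.
\end{theorem}

\begin{proof}
(1) A coaction of $\Lambda[x]$ amounts to a second differential $\delta$ which anticommutes with the first one. For a comodule algebra it is a derivation. Let $\Phi$ forget the first differential. The inclusion $\Lambda[y]\to\Lambda[y]\langle a\rangle$, with zero first differential and with $\delta$ as in \eqref{eq:delta}, belongs to $\cL_\lft$. As in the proof of Theorem \ref{thm:unbounded}, its image under $\Phi$ does not lift against \eqref{eq:q}. So it does not belong to $\cL_\rgt$.

(2) The $H$-comodules are the left modules over the dual algebra $\Gamma=H^*$. This algebra is augmented, it is Frobenius by \cite{LarsonSweedler}, and by assumption it is not semisimple. Give $A=\Gamma^\op$ the trivial coaction. Then any $\Gamma$-bimodule is a left $A$-module in the category of comodules. Apply this to the bimodules $Y=\Gamma$ and $E=\Gamma\otimes\Gamma$, and to the multiplication $E\to Y$. Both $E\otimes A$ and $Y\otimes A$ are then $A$-bimodules in the category of comodules.

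As an $A$-bimodule, $Y\otimes A$ is free on one generator. So its tensor algebra $B$ over $A$ is a comodule algebra which, as an algebra, is obtained from $A$ by freely adjoining one generator. Placing everything in degree $0$, we get a morphism $f:A\to B$ in $\cL_\lft$.

Let $\Phi$ be the functor to graded comodule algebras which forgets the differential. It preserves colimits. Consider
$$
q:A\ltimes(E\otimes A)\longrightarrow A\ltimes(Y\otimes A).
$$
As a morphism of left $\Gamma$-modules, $q$ is a split epimorphism whose kernel is projective, hence injective. So it has the right lifting property against all monomorphisms of graded comodules, and Lemma \ref{lem:test} applies.

Suppose that $f\in\cL_\rgt$. Then the quotient map $B\to A\ltimes(Y\otimes A)$ lifts along $q$, as a morphism of comodule algebras under $A$. The lift restricts to a section of $E\otimes A\to Y\otimes A$ which is $A$-bilinear and $H$-colinear. Applying $(-)\otimes_AR$, by means of the augmentation, we obtain a $\Gamma$-bimodule section of the multiplication $\Gamma\otimes\Gamma\to\Gamma$. So $\Gamma$ is separable and hence semisimple, which is a contradiction.
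\end{proof}

\begin{remark}
Theorem \ref{thm:comodule}~(2) applies, in particular, to dg algebras with an action of a finite group whose order is divisible by the characteristic of the ground field. We leave open whether the liftings agree when $H$ is cosemisimple and no additional grading is present.
\end{remark}


\end{document}
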